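\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Q{\mathbf{Q}}
\newcommand\Qb{\overline{\mathbf{Q}}}
\newcommand\vp{\mathfrak{p}}
\newcommand\vq{\mathfrak{q}}
\newcommand\Diff{\mathfrak{D}}
\newcommand\Knr{K_{\vp}^{\mathrm{nr}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title{\Large On uniform Siegel bounds and the $abc$ conjecture:\\ a proof by Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small A. Surroca proved that a uniform height bound for the $S$-integral points of a single affine curve implies a weak form of the $abc$ conjecture. We give a short proof of this theorem, with slightly better constants. We apply Belyi's algorithm to the discriminants of equations for the coordinates of the curve. Hensel's lemma then takes the place of integral models, \'etale covers and the Chevalley--Weil theorem.}
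\end{quote}

\begin{quote}
\textbf{Keywords:}
{\small Siegel's theorem, $abc$ conjecture, Belyi polynomial, Hensel's lemma.}
\end{quote}

\section{Introduction.}

By the work of C.L. Siegel and K. Mahler, an affine curve $U$ over a number field $K$ with Euler characteristic $\chi(U)<0$ has finitely many $S$-integral points for each finite set $S$ of primes. The growth of their heights with $S$ is closely tied to the following conjecture of D. Masser and J. Oesterl\'e. (The notation is fixed in Section~\ref{prelim}.)

\begin{conj}[$abc$]\label{abc}
For each $\varepsilon>0$, the solutions of $a+b=c$ in $K^\times$ satisfy
$$h_K(a:b:c)\le(1+\varepsilon)\rad_K(a:b:c)+O_{\varepsilon,K}(1).$$
\end{conj}

N. Elkies \cite{elkies} used the functions constructed by G.V. Belyi \cite{belyi} to pass from this conjecture to height bounds for rational points on curves. In the other direction, L. Moret-Bailly \cite{mb} obtained a weak form of it from an effective Mordell hypothesis on the curve $y^2+y=x^5$. A.~Surroca \cite{surroca} proved an analogue of the latter result for integral points on an arbitrary curve. Her assumption, in which $h_U$ is a height attached to a divisor of degree $1$, is the following.

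\begin{hyp}[Uniform Siegel for $(U,K)$]\label{US}
To each integer $\delta\ge1$ correspond positive numbers $k_i=k_i(U,h_U,\delta)$, $i=1,2,3$, such that
$$[L:\Q]\,h_U(p)\le k_1\sum_{\vq\in T}\log N(\vq)+k_2\log D_L+k_3$$
whenever $[L:K]\le\delta$, $T$ is a finite set of primes of $L$, and $p\in U(L)$ is $T$-integral.
\end{hyp}

Our purpose is to give a simpler proof of her main result \cite[Th\'eor\`eme 1.4]{surroca}.

\begin{thm}[Surroca]\label{main}
Let $U$ be an affine curve over $K$ with $\chi(U)<0$ which satisfies Hypothesis~\ref{US}. Then every solution of $a+b=c$ in $K^\times$ satisfies
$$h_K(a:b:c)\le\eta_1\rad_K(a:b:c)+\eta_2\log D_K+\eta_3 .$$
More precisely, let $d$ be the degree of the Belyi function $f$ attached to $U$ in Section~\ref{proof}, and let $k_i=k_i(U,h_U,d)$. One can take
$$\eta_1=(d+1)\max\{k_1,k_2\},\qquad \eta_2=(d+1)k_2,$$
and $\eta_3$ depending only on $U$, $h_U$, $f$, the $k_i$ and $[K:\Q]$. If $h_U=\frac1d\,h\circ f$, then $d+1$ can be replaced by $d$.
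\end{thm}

The proof in \cite{surroca} works with the height $\frac1d\,h\circ f$. It gives the same coefficient $dk_2$ for $\log D_K$, the coefficient $d(k_1+k_2)$ for the radical, and a further term of order $\rad_K/\log\rad_K$. It extends a Belyi function to an \'etale cover of integral models, derives an affine Chevalley--Weil theorem from the classification of the \'etale covers of $\mathrm{Spec}\,O_{K,S}$, and bounds the resulting discriminant by an inequality of Serre and the prime number theorem.

We keep the plan of \cite{mb} and \cite{surroca}, which is to lift $a/c$ to $U$ and apply the hypothesis to the lift. What changes is the order of the choices. We first write equations for the coordinates of $U$ over a line with parameter $x$. Only then do we choose the Belyi function, and we make it send \emph{all zeros of the discriminants of these equations} to $\{0,1\}$. When the Chevalley--Weil theorem is proved from equations, as by Yu. Bilu, M. Strambi and A. Surroca \cite{bss}, the delicate primes are those at which $x$ is close to such a zero. With our choice, these primes are already counted in the radical, apart from a fixed finite set. At every other prime we only solve equations with simple roots, so Hensel's lemma suffices.

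Section~\ref{prelim} contains the notation and two classical lemmas, with their proofs. One of them is all that we need of Belyi's theorem. Section~\ref{proof} contains the proof of Theorem~\ref{main}. Section~\ref{compl}, which the proof does not use, gives examples and complements.

\section{Notation and preliminaries.}\label{prelim}

We write $O_K$ for the ring of integers of $K$ and $D_K$ for the absolute value of its discriminant. A prime of $K$ is a nonzero prime ideal $\vp$ of $O_K$, and $N(\vp)$ is its absolute norm. For a finite set $S$ of primes, put $\Sigma_S=\sum_{\vp\in S}\log N(\vp)$.

Let $h$ be the absolute logarithmic Weil height, and $h_K=[K:\Q]\,h$. The radical $\rad_K(a:b:c)$ is the sum of $\log N(\vp)$ over the primes at which $a,b,c$ do not all have the same valuation. If $a+b=c$ and $\tau=a/c$, these are the primes at which $\tau$ or $1-\tau$ is not a unit, and the triangle inequality gives
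\begin{equation}\label{habc}
h(a:b:c)=h(\tau:1-\tau:1)\le h(\tau)+\log2 .
\end{equation}

As in \cite{surroca}, we identify $U$ with its normalisation, an affine open subset of a smooth, projective, geometrically irreducible curve $C$. We fix a closed embedding $U\subset\mathbf A^r$ over $K$, with coordinates $z_1,\dots,z_r$. A point is $T$-integral if its coordinates are integral at all primes outside $T$.

Let $E$ be the divisor of degree $1$ defining $h_U$ (rational coefficients are allowed), and let $f\in K(C)$ have degree $d\ge1$. The divisor $(d+1)E-f^*(\infty)$ has positive degree, so it is ample and its height is bounded below \cite[Theorem B.3.2]{hs}. Hence there is a constant $c_0=c_0(h_U,f)$ such that
\begin{equation}\label{hf}
h(f(p))\le(d+1)\,h_U(p)+c_0\qquad\text{for all }p\in U(\Qb).
\end{equation}

Let $\overline{K}_\vp$ be an algebraic closure of the completion $K_\vp$, and $\Knr\subset\overline K_\vp$ the maximal unramified extension of $K_\vp$. We use Hensel's lemma in the following form.

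\begin{quote}
(H)\quad\emph{Let $Q\in\Knr[X]$ have integral coefficients. If $\xi\in\overline K_\vp$ is an integral root of $Q$ and $Q'(\xi)$ is a unit, then $\xi\in\Knr$.}
\end{quote}

\noindent Indeed, the residue of $\xi$ is a simple root of the reduction of $Q$. It therefore lifts to a root in $\Knr$, and only one root of $Q$ has that residue.

\medskip

The first lemma and its proof are due to Belyi \cite{belyi}.

\begin{lemma}\label{poly}
For every finite set $B\subset\Qb$, some nonconstant $g\in\Q[X]$ maps both $B$ and the zeros of $g'$ into $\{0,1\}$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{poly}.}

For nonconstant $\varphi\in\Q[X]$, put $B_\varphi=\varphi(B\cup\{\varphi'=0\})$. The chain rule gives $B_{\psi\circ\varphi}=(B_\varphi)_\psi$. So it is enough to reach a subset of $\{0,1\}$ by finitely many replacements $B\mapsto B_\varphi$. We may enlarge $B$ to be stable under $\mathrm{Gal}(\Qb/\Q)$, and the replacements preserve this property.

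If $B$ has $s\ge1$ irrational elements, let $\varphi\in\Q[X]$ be the monic polynomial of degree $s$ vanishing on them. Then $\varphi(B)\subset\Q$ and $\deg\varphi'=s-1$, so $B_\varphi$ has fewer than $s$ irrational elements. Repeating this, we reach $B\subset\Q$.

If now $B$ has at least three elements, a polynomial of degree $1$ moves three of them to $0$, $\frac{m}{m+n}$, $1$, with $m,n$ positive integers. These three points include all critical points of $\varphi=X^m(1-X)^n$, and $\varphi(0)=\varphi(1)$. So $B_\varphi\subset\Q$ has fewer elements than $B$. When at most two elements remain, a polynomial of degree $1$ moves them into $\{0,1\}$. \hfill$\Box$

\medskip

The second lemma is a form of the Dedekind--Hensel inequality. The trace argument follows an idea of H.W. Lenstra (see \cite{jav}). Estimating $\Sigma_T$ and $\log D_L$ together is also a known device; compare \cite[Proposition 1.7]{moch}.

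\begin{lemma}\label{disc}
Let $L/K$ be an extension of degree $n$, unramified outside a finite set $S$ of primes, and let $T$ be the set of primes of $L$ above $S$. Then $D_L\ge D_K^n$ and
$$\Sigma_T+\log\bigl(D_L/D_K^n\bigr)\le n\bigl(\Sigma_S+[K:\Q]\log n!\bigr).$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{disc}.}

The different $\Diff$ of $L/K$ is an integral ideal of norm $D_L/D_K^n$. It is supported on $T$ and can be computed in the completions \cite[Chapter III]{serre}. Let $\vq\in T$ lie above $\vp$, and let $\pi$ be a uniformiser of $K_\vp$. Since $[L_\vq:K_\vp]$ divides $n!$, the number
$$\mathrm{Tr}_{L_\vq/K_\vp}\Bigl(\frac1{n!\,\pi}\Bigr)=\frac{[L_\vq:K_\vp]}{n!\,\pi}$$
is not integral. So $1/(n!\,\pi)$ is not in the local inverse different, which means that $1+\ord_\vq\Diff\le\ord_\vq(n!\,\pi)$. Therefore $\Diff\prod_{\vq\in T}\vq$ divides $n!\prod_{\vp\in S}\vp\,O_L$. Taking norms gives the lemma. \hfill$\Box$

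\section{From uniform Siegel to $abc$.}\label{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}

\emph{Choices depending only on the curve.} By Noether normalisation, there is $x\in K[U]$ such that $K[U]$ is a finite $K[x]$-module. The minimal polynomial of $z_i$ over $K(x)$ is then $P_i(x,Z)$, with $P_i\in K[X,Z]$ monic in $Z$. Let $\Delta\in K[X]$ be the product of the discriminants of $P_1,\dots,P_r$ with respect to $Z$. It is nonzero, since the characteristic is $0$. Lemma~\ref{poly}, applied to the zeros of $\Delta$, gives a nonconstant $g\in\Q[X]$ such that
\begin{equation}\label{key}
\Delta(X)\,g'(X)=\lambda\prod_j(X-\alpha_j),\qquad\lambda\in K^\times,\qquad g(\alpha_j)\in\{0,1\}\ \text{ for all }j.
\end{equation}
Put $f=g(x)$ and let $d$ be its degree on $C$. The $K[f]$-module $K[U]$ is finite and torsion-free, hence free of rank $d$. (By (\ref{key}), $f$ is a Belyi function, that is, it is unramified outside $\{0,1,\infty\}$. We shall use only (\ref{key}).) Fix an integer $M\ge1$ such that $g$ and the $P_i$ have coefficients in $O_K[1/M]$, and such that $\lambda$ and the leading coefficient of $g$ are units of this ring.

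\medskip

\emph{Lifting a solution.} Let $a+b=c$ in $K^\times$ and put $\tau=a/c$. Let $S$ consist of the primes dividing $M$ and the primes at which $\tau$ or $1-\tau$ is not a unit. Then
\begin{equation}\label{S}
\Sigma_S\le\rad_K(a:b:c)+[K:\Q]\log M .
\end{equation}
The $K$-algebra $K[U]/(f-\tau)$ has dimension $d$. So there is a point $p\in U(\Qb)$ with $f(p)=\tau$, and the field $L=K(z_1(p),\dots,z_r(p))$ has degree $n\le d$ over $K$. Let $T$ be the set of primes of $L$ above $S$. We claim that \emph{$p$ is $T$-integral and $L/K$ is unramified outside $S$.}

Take $\vp\notin S$ and any $K$-embedding of $\Qb$ in $\overline K_\vp$. The number $\xi=x(p)$ is a root of $g-\tau$, and the $\alpha_j$ are roots of $\Delta g'$. Both polynomials have integral coefficients and unit leading coefficient, so $\xi$ and the $\alpha_j$ are integral. Now
$$\xi-\alpha_j\quad\text{divides}\quad g(\xi)-g(\alpha_j)\in\{\tau,\ \tau-1\},$$
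which is a unit. By (\ref{key}), $\Delta(\xi)g'(\xi)$ is a unit. Its factors $g'(\xi)$ and $\mathrm{disc}\,P_i(\xi,Z)$ are integral, so they are units too.

Applying (H) to $g-\tau$ gives $\xi\in\Knr$. Next, $z_i(p)$ is a root of the monic polynomial $P_i(\xi,Z)$, which has integral coefficients in $\Knr$ and unit discriminant. So $z_i(p)$ is integral and, by (H) again, lies in $\Knr$. As $\vp$ and the embedding were arbitrary, the claim follows.

\medskip

\emph{Bounding the height.} Put $k=\max\{k_1,k_2\}$. Hypothesis~\ref{US} with $\delta=d$ and Lemma~\ref{disc} give
\begin{align*}
n[K:\Q]\,h_U(p)&\le k_1\Sigma_T+k_2\log\bigl(D_L/D_K^n\bigr)+nk_2\log D_K+k_3\\
&\le nk\bigl(\Sigma_S+[K:\Q]\log d!\bigr)+nk_2\log D_K+nk_3 .
\end{align*}
Since $f(p)=\tau$, inequalities (\ref{habc}) and (\ref{hf}) give
$$h_K(a:b:c)\le(d+1)[K:\Q]\,h_U(p)+[K:\Q](c_0+\log2).$$
Combining these two bounds with (\ref{S}), we obtain
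$$h_K(a:b:c)\le(d+1)k\,\rad_K(a:b:c)+(d+1)k_2\log D_K+\eta_3,$$
where
$$\eta_3=(d+1)k_3+[K:\Q]\bigl((d+1)k\log(M\,d!)+c_0+\log2\bigr).$$
If $h_U=\frac1d\,h\circ f$, then (\ref{hf}) holds with $d$ in place of $d+1$ and $c_0=0$, and so does the conclusion. \hfill$\Box$

\section{Examples and complements.}\label{compl}

For the curve $y^2=x^3-x$ we have $\Delta=4(X^3-X)$. We can take $g=X^2$, $M=2$ and $d=4$, and the lift of $\tau$ is the point $\bigl(\sqrt\tau,\sqrt{(\tau-1)\sqrt\tau}\,\bigr)$. For Moret-Bailly's curve $y^2+y=x^5$ we have $\Delta=1+4X^5$, and we can take $g=-4X^5$, $M=10$ and $d=10$.

\begin{remark}
The data $x$, $P_i$, $g$, $M$ and $c_0$ serve unchanged over any finite extension $F$ of $K$. So Theorem~\ref{main} holds with $F$ in place of $K$, simultaneously for all $F$ with $[F:K]\le\delta$, if we take $k_i=k_i(U,h_U,d\delta)$. The constants then depend on $F$ only through its degree.
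\end{remark}

\begin{remark}
Choosing $f$ after the equations is what shortens the proof, but the same formulas for $\eta_1,\eta_2,\eta_3$ hold for any prescribed Belyi function $f\in K(C)$ of degree $d$ with $f(C\setminus U)\subset\{0,1,\infty\}$. Only the choice of $M$ and the proof of the claim change. For them one can use the classical discriminant argument behind the Chevalley--Weil theorem, as follows.

The ring of $C\setminus f^{-1}\{0,1,\infty\}$ contains the $z_i$, and it has a basis $e_1,\dots,e_d$ over the principal ring $A=K[f,1/(f(1-f))]$. For algebraic $\tau\ne0,1$, the fibre $f^{-1}(\tau)$ consists of $d$ distinct points $p_j$, so the matrix $W=(e_i(p_j))$ is invertible. Now $(\det W)^2$ is the value at $\tau$ of $\det(\mathrm{Tr}\,e_ie_j)\in A$. This element therefore equals $\kappa f^u(1-f)^v$, with $\kappa\in K^\times$ and $u,v\in\mathbf Z$. Choose $M$ so that $\kappa$ is a unit of $O_K[1/M]$ and all the $e_i$ and $z_i$ are integral over $O_K[1/M][f,1/(f(1-f))]$.

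For $\tau=a/c$ and $\vp\notin S$, the numbers $z_i(p_j)$ and $e_i(p_j)$ are then integral and $\det W$ is a unit, so the columns of $W$ have distinct reductions. The inertia group permutes these columns without changing their reductions, hence it fixes every $p_j$. This proves the claim for $p=p_1$, which has degree at most $d$ over $K$.
\end{remark}

\end{document}
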